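# Planar loop-erased random walk with a prescribed length, via detours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local limit theorem for the length of planar loop-erased random walk. More precisely, consider the loop-erased walk joining the origin to a boundary point of an analytic domain, at mesh $1/N$. The probability that it has exactly $k$ steps, multiplied by $N^{5/4}$, is uniformly approximated, up to normalization, by the density of the Minkowski content of radial $\mathrm{SLE}_2$. We show that this density exists and is smooth. Conditioned on its exact length, the walk converges in the natural parametrization to $\mathrm{SLE}_2$ with prescribed content. In every simply connected domain of inradius $R$, we also obtain the optimal bound $CR^{-5/4}$ for the probability of any given length.

The proof reroutes the path along detours in many small discs, whose size is matched to the frequency at which the characteristic function is evaluated.

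*MSC:* 60J67, 60F99, 82B41. *Keywords:* loop-erased random walk, local limit theorem, Schramm–Loewner evolution, natural parametrization.

## 1. Introduction

A scaling limit describes a random object up to errors that are small on the macroscopic scale. It therefore says nothing about an event as thin as "the size is exactly $k$", although polymer models are usually defined at a fixed size. The purpose of this paper is to pass from the scaling limit to fixed size for planar loop-erased random walk.

### Loop-erased random walk

The *loop-erasure* of a lattice path is the self-avoiding path obtained by deleting its cycles in the order in which they appear. Loop-erased random walk was introduced by Lawler [7]. In the plane, it takes about $N^{5/4}$ steps to travel distance $N$. The exponent is due to Kenyon [5] (see also [14]), and sharp one-point estimates were obtained in [8, 2]. Barlow and Masson [1] bounded both tails of the length.

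Lawler, Schramm and Werner [11] proved that the path converges to $\mathrm{SLE}_2$ up to reparametrization. Lawler and Viklund [12, 13] then showed that the rescaled number of steps converges to the $5/4$-dimensional Minkowski content of the limit, constructed in [10].

This describes the length in windows of width $\varepsilon N^{5/4}$. To our knowledge, three questions remained open: the order of the probability of a single value, the existence of a density for the limit, and the behaviour of the path given its length. We answer them for the walk joining an interior point to the boundary.

### Proving local limit theorems

A classical way to turn a weak limit theorem into a local one is to exhibit many conditionally independent bounded contributions, as in the work of Dobrushin and Tirozzi [4] or Penrose and Peres [15]. For self-avoiding paths, such local changes go back to Kesten [6]. Here they can at best smooth the length over windows of width $N^{5/8}$, far below its fluctuations. All the intermediate scales must be treated, and the weight of a loop-erased path does not factorize over regions of space.

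We handle these two points with the loop measure and the exchange symmetry underlying Wilson's algorithm [16]. To pass from truncated curves to whole curves under the conditioning, we use two overlapping restrictions, as Bettinelli, Curien, Fredes and Sepúlveda [3] do for quadrangulations with a simple boundary.

### Setting and notation

We identify $\mathbb R^2$ with $\mathbb C$. We write $B(x,q)$ both for the open disc and for the set of vertices of $\mathbb Z^2$ in it. The number of steps of a path $\delta$ is $|\delta|$, and a path is identified with its vertex set in set operations.

A *lattice domain* is a finite set $A\subset\mathbb Z^2$ containing $0$ such that $A$ and $\mathbb Z^2\setminus A$ are connected. Its *inradius* is $R=\operatorname{dist}(0,\mathbb Z^2\setminus A)$. Let $b$ be an edge from $A$ to its complement. Run a simple random walk from $0$ until it leaves $A$, conditioned to leave through $b$. We denote its loop-erasure by $\gamma$ and set $T=|\gamma|$. The parity of $T$ is determined by $b$, and integers of this parity are called *admissible*.

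For scaling limits, fix a bounded simply connected domain $D\ni0$ with analytic boundary, and $\zeta\in\partial D$. Let $A_N$ be the component of $0$ among the vertices whose closed unit squares lie in $ND$. Let $b_N$ be a boundary edge of $A_N$ nearest to $N\zeta$. Let $\mathcal K$ be the space of curves $X:[0,\tau(X)]\to\mathbb C$, with the complete separable metric
$$d(X,X')=|\tau(X)-\tau(X')|+\sup_{s\ge0}\big|X(s\wedge\tau(X))-X'(s\wedge\tau(X'))\big|.$$

The theorem of Lawler and Viklund [13] is as follows. There is a constant $c_*>0$ such that, with $L_N=c_*N^{5/4}$, the linearly interpolated curves
$$X_N(s)=N^{-1}\gamma(T-L_Ns),\qquad 0\le s\le T/L_N,$$
associated with $(A_N,b_N)$ satisfy
$$X_N\xrightarrow[N\to\infty]{(d)}X\quad\text{in }\mathcal K.\tag{1.1}$$
Here $X$ is radial $\mathrm{SLE}_2$ in $D$ from $\zeta$ to $0$, parametrized by Minkowski content. It visits $0$ only at its final time. (The metric used in [13] defines the same topology as $d$.)

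### Loop-erased random walk with a prescribed length

**Theorem 1.1.** *The Minkowski content $\tau(X)$ has a density $f\in C^\infty(\mathbb R)$, and*
$$\sup_{k\text{ admissible}}\left|\frac{L_N}{2}\,\mathbb P(T=k)-f\Big(\frac{k}{L_N}\Big)\right|\xrightarrow[N\to\infty]{}0.$$
*The conditional law of $X$ given $\tau(X)=\ell$ has a unique weakly continuous version $\mathbf P_\ell$ on $\{f>0\}$. If $k_N$ is admissible, $k_N/L_N\to\ell$ and $f(\ell)>0$, then the law of $X_N$ given $T=k_N$ converges weakly to $\mathbf P_\ell$.*

The corresponding upper bound needs no regularity of the boundary.

**Theorem 1.2.** *There is an absolute constant $C$ such that, for every lattice domain $A$, every boundary edge $b$ and every $k$,*
$$\mathbb P(T=k)\le CR^{-5/4},\qquad \big|\mathbb P(T=k+2)-\mathbb P(T=k)\big|\le CR^{-5/2}.$$

Averaging over $b$ gives the same bounds for the unconditioned walk. By Theorem 1.1, neither exponent can be improved.

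**Remark 1.3.** The open set $\{f>0\}$ carries the whole law of $\tau(X)$. We expect it to be $(0,\infty)$, but we do not prove this.

Section 2 derives both theorems from one estimate on characteristic functions. That estimate is established in Sections 3 to 5. Standard facts on random walk, labelled (R1)–(R3), are collected in Appendix A.

## 2. Method of proof

### 2.1. The smoothing estimate

Let $U\subset\mathbb C$. A function $G$ of the path $\gamma$ *ignores* $U$ if its value is unchanged by the following operation: replace disjoint subpaths lying in $U$ by paths lying in $U$ with the same endpoints, keeping the path self-avoiding.

**Proposition 2.1 (Smoothing).** *There is $c_0>0$ with the following property. For all $0<\alpha_1<\alpha_2\le1/2$, there is $C$ such that*
$$\big|\mathbb E[G\,e^{itT}]\big|\le C\exp\big(-(|t|R^{5/4})^{c_0}\big),\qquad |t|\le\pi/2,$$
*for every $(A,b)$ and every function $G$, bounded by $1$, that ignores*
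$$U=\{\alpha_1R<|z|<\alpha_2R\}.$$

We use it through Fourier inversion. Since $T$ has a fixed parity, for admissible $k$,
$$\mathbb E[G;\,T=k]=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-itk}\,\mathbb E[G\,e^{itT}]\,dt.\tag{2.1}$$

### 2.2. Restrictions

For admissible $k$, define a finite measure on $\mathcal K$ by
$$M_{N,k}=\frac{L_N}{2}\,\mathbb P(X_N\in\cdot\,,\ T=k).$$
Formula (2.1) becomes
$$M_{N,k}(G)=\frac1{2\pi}\int_{|\theta|\le\pi L_N/2}e^{-i\theta k/L_N}\,\mathbb E\big[G(X_N)e^{i\theta\tau(X_N)}\big]\,d\theta.\tag{2.2}$$

The inradius of $A_N$ is asymptotic to $R_0N$, where $R_0=\operatorname{dist}(0,\partial D)$. Suppose that $|G|\le1$ and that $G(X_N)$ ignores an annulus as in Proposition 2.1, with $\alpha_1,\alpha_2$ fixed. Then the integrand in (2.2) is dominated by $\psi(\theta)=C\exp(-c|\theta|^{c_0})$. In particular,
$$\sup_k|M_{N,k}(G)|\le\int_{\mathbb R}\min\big(\mathbb E|G(X_N)|,\ \psi(\theta)\big)\,d\theta.\tag{2.3}$$

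Let $\sigma_\varepsilon$ be the first time at which a curve reaches the closed disc of radius $\varepsilon$ about $0$. The *restriction* $\mathcal R_\varepsilon$ stops the curve at time $\sigma_\varepsilon\wedge\tau$. For a curve ending at $0$, the map $\mathcal R_\varepsilon$ is continuous at that curve unless $\varepsilon$ is one of the countably many jumps of $\varepsilon\mapsto\sigma_\varepsilon$. Hence, for almost every $\varepsilon$, it is almost surely continuous at $X$. We only consider such $\varepsilon$.

**Lemma 2.2 (Restrictions converge).** *For bounded continuous $\Phi$, the measure $\mathbb E[\Phi(\mathcal R_\varepsilon X);\tau(X)\in\cdot\,]$ has a smooth density $g_{\Phi,\varepsilon}$, and*
$$\sup_k\big|M_{N,k}(\Phi\circ\mathcal R_\varepsilon)-g_{\Phi,\varepsilon}(k/L_N)\big|\xrightarrow[N\to\infty]{}0.$$
*Moreover, the images of the measures $M_{N,k}$ under $\mathcal R_\varepsilon$ form a tight family.*

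*Proof.* For large $N$, any function of $\mathcal R_\varepsilon X_N$ ignores an annulus contained in $B(0,\varepsilon N/2)$. The first assertions follow from (1.1) and dominated convergence in (2.2). Smoothness holds because the limiting Fourier transform is also bounded by a multiple of $\psi$.

The laws of $\mathcal R_\varepsilon X_N$ are tight. Applying (2.3) to the event that $\mathcal R_\varepsilon X_N$ lies outside a compact set gives the last assertion. ∎

The part of the curve removed by $\mathcal R_\varepsilon$ is controlled by smoothing elsewhere. For $\varepsilon<\rho<R_0/8$, let $E_{\varepsilon,\rho}$ be the set of curves that stay in $B(0,\rho)$ after $\sigma_\varepsilon$ and satisfy $\tau-\sigma_\varepsilon\le\rho$. Such a curve is within distance $3\rho$ of its restriction.

**Lemma 2.3 (The remainder is short).** *For every $\rho<R_0/8$,*
$$\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\ \sup_k M_{N,k}(E_{\varepsilon,\rho}^c)=0.$$

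*Proof.* Take $\alpha_1=1/4$ and $\alpha_2=1/2$. If $X_N\in E_{\varepsilon,\rho}$, a modification inside $U$ leaves the part of the curve after $\sigma_\varepsilon$ unchanged. Modifications are reversible, so the indicator of this event ignores $U$.

Since $X$ visits $0$ only at its final time, (1.1) gives
$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\mathbb P(X_N\notin E_{\varepsilon,\rho})=0.$$
We conclude by (2.3), in which $\psi$ does not depend on $\varepsilon$. ∎

### 2.3. Proof of the theorems provided the smoothing estimate

*Proof of Theorem 1.2.* Use (2.1) with $G=1$ and integrate the bound of Proposition 2.1. For the second inequality, the integrand has the additional factor $|e^{-2it}-1|\le2|t|$. ∎

*Proof of Theorem 1.1.* The first assertion is Lemma 2.2 with $\Phi=1$.

The measures $M_{N,k}$ have bounded mass. They form a tight family by Lemmas 2.2 and 2.3 and the completeness of $\mathcal K$. For bounded Lipschitz $\Phi$, the same lemmas give
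$$\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\ \sup_k\big|M_{N,k}(\Phi)-g_{\Phi,\varepsilon}(k/L_N)\big|=0.$$
The points $k/L_N$ become dense, so $g_{\Phi,\varepsilon}$ converges uniformly, as $\varepsilon\to0$, to a continuous function $g_\Phi$. Since $\mathcal R_\varepsilon X\to X$, this function is a density of $\mathbb E[\Phi(X);\tau(X)\in\cdot\,]$.

Consequently, whenever $k_N/L_N\to\ell$, the measures $M_{N,k_N}$ converge weakly to a measure $M_\ell$ characterized by $M_\ell(\Phi)=g_\Phi(\ell)$. Then $\mathbf P_\ell=M_\ell/f(\ell)$ has all the stated properties. Uniqueness follows from continuity. ∎

## 3. Loop-erased excursions

In this section and the next, $c$ and $C$ are absolute positive constants that may change from line to line. All radii are assumed to exceed a large absolute constant.

### 3.1. Weights

Let $\mathfrak m$ be the random walk loop measure. It gives mass $4^{-n}/n$ to each rooted loop of $n$ steps, the root being then forgotten. For finite $W\subset\mathbb Z^2$, set
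$$F(V;W)=\exp\mathfrak m(\text{loops in }W\text{ that meet }V).$$
This is increasing in $W$, and
$$F(V\cup V';W)=F(V;W)\,F(V';W\setminus V).\tag{3.1}$$

Let $v\notin W$ and $u\ne v$. A path from $u$ to $v$ *through* $W$ is one whose intermediate vertices lie in $W$. Give a path of $n$ steps the weight $4^{-n}$, and let $H_W(u,v)$ be the total weight of these paths. Those with loop-erasure $\delta$ have total weight
$$w_W(\delta)=4^{-|\delta|}F(\delta;W),\tag{3.2}$$
see [9, Chapter 9]. The same formula holds if loops are erased starting from $v$. In particular, the law of $\gamma$ is proportional to $w_A$, and it does not depend on the direction of erasure.

**Lemma 3.1.** *If $u,v\notin W$ and $B(y,2q)\subset W\subset B(y,q')$ with $q'\ge 2q$, then*
$$H_W(u,v)\ge\frac{c}{\log(q'/q)}\,H_W(y,u)\,H_W(y,v).$$

*Proof.* Write $B=B(y,q)$. For $x\in B$, let $e(x)$ be the probability that the walk from $x$ leaves $W$ before returning to $B$. Let $g(x)$ be the probability that it does so at $v$. Decomposing at the last visit to $B$,
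$$H_W(u,v)\ge\sum_{x\in B}H_W(x,u)\,g(x).$$
If $\mathrm{Gr}$ is the Green function of $W$, the same decomposition gives, for $x\in B$,
$$H_W(x,v)=\sum_{x'\in B}\mathrm{Gr}(x,x')g(x'),\qquad 1=\sum_{x'\in B}\mathrm{Gr}(x,x')e(x').$$
By the symmetry of $\mathrm{Gr}$, we have $\sum_xg(x)=\sum_xe(x)H_W(x,v)$. Now apply (R1) to both harmonic functions, and (R3) to $\sum_xe(x)=\operatorname{cap}(B,W)$. ∎

### 3.2. Lengths

We need the tail bounds of Barlow and Masson [1, Theorems 5.8 and 6.7], with the sharp order $q^{5/4}$ of the mean [8]. Let $W$ be finite with connected complement. Let $M$ be the length of the loop-erasure of a simple random walk from $y\in W$, stopped on leaving $W$. For $\lambda\ge1$,
$$\begin{aligned}
\mathbb P(M>\lambda q^{5/4})&\le Ce^{-c\lambda}&&\text{if }W\subset B(y,q),\\
\mathbb P(M<q^{5/4}/\lambda)&\le Ce^{-c\sqrt\lambda}&&\text{if }W\supset B(y,q).
\end{aligned}\tag{3.3}$$
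We transfer these bounds to paths with both ends on the boundary.

**Lemma 3.2.** *Let $W$ have connected complement and diameter at most $100q$, and let $1\le\lambda\le\sqrt q$. Consider the self-avoiding paths through $W$ with both endpoints outside $W$ that visit a vertex at distance at least $q$ from $\mathbb Z^2\setminus W$. Those whose length is not in $[q^{5/4}/\lambda,\lambda q^{5/4}]$ have total $w_W$-weight at most $C\exp(-\lambda^{1/3})$.*

*Proof.* Fix $p\le q/12$ and a vertex $y$ with $B(y,q/2)\subset W$. Let $\delta$ be one of the paths considered, and suppose it meets $B(y,p)$.

By (R2), a walk from $y$ hits $\delta$ before leaving $B(y,3p)$ with probability at least $c$. By (3.3) in $B(y,3p)\setminus\delta$, this remains true if we also require its loop-erasure $\xi$ to have at most $Cp^{5/4}$ steps. (If $y\in\delta$, then $\xi$ is trivial.)

The endpoint of $\xi$ cuts $\delta$ into two paths $\delta_1,\delta_2$, oriented away from it, with $|\delta_1|\ge|\delta_2|$. Let $\chi$ be $\xi$ followed by $\delta_1$. By (3.1),
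$$w_W(\delta)\,w_{W\setminus\delta}(\xi)=w_W(\chi)\,w_{W\setminus\chi}(\delta_2).$$
The pair $(\chi,\delta_2)$ determines $(\delta,\xi)$ up to the orientation of $\delta$. For fixed $\chi$, the sum of the last factor over $\delta_2$ is at most
$$\operatorname{cap}\big(\chi\cap B(y,3p),W\big)\le\operatorname{cap}\big(B(y,3p),B(y,6p)\big)\le C.$$
Finally, $w_W(\chi)$ is the law of the loop-erased walk from $y$, and
$$|\delta|/2\le|\chi|\le|\delta|+Cp^{5/4}.$$
Therefore, among paths meeting $B(y,p)$, those longer than $n$ weigh at most $C\,\mathbb P(M>n/2)$. Those shorter than $n$ weigh at most $C\,\mathbb P(M<n+Cp^{5/4})$.

For the upper tail, take $p=q/12$ and sum over a bounded number of points $y$. For the lower tail, take $p=q\lambda^{-4/5}/12$ and sum over $C\lambda^{8/5}$ points. In both cases (3.3) concludes. ∎

## 4. Rerouting inside one disc

### 4.1. Systems of strands

Let $\eta$ be the exponent of (R2), and set $a=1+3/\eta\ge4$. Given a large $\lambda$ and $t\in(0,\pi/2]$, define
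$$r=\max\{\lambda^{4a},(\lambda t)^{-4/5}\},\qquad s_0=r\lambda^{-a},\qquad s_1=r\lambda^{-2a}.\tag{4.1}$$

Fix a disc $Q=B(z,10r)$ and a finite set $\Lambda\supset Q$. A *system* $\omega$ is a family of disjoint self-avoiding paths in $Q$, called *strands*, whose endpoints are adjacent to $\mathbb Z^2\setminus Q$. Its total number of steps is $|\omega|$. We prescribe the endpoints of every strand. On the corresponding systems, we consider the probability measure
$$\mu(\omega)\propto4^{-|\omega|}F(\omega;\Lambda).$$

A system is *central* if it meets $B(z,r)$. It is *regular* if both of the following hold:

- at most $\lambda$ strands meet $B(z,5r)$;
- for $q\in\{r,s_1\}$, every disc of radius $q$ contained in $Q$ contains a disc of radius $q/\lambda$, centred at a vertex, that avoids $\omega$.

**Proposition 4.1.** *There is an absolute constant $a'\ge1$ such that, for all $\lambda$ larger than an absolute constant,*
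$$\big|\mu(e^{it|\omega|})\big|\le1-\lambda^{-a'}\mu(\text{central})+2\mu(\text{not regular}).$$

A *detour* of $\omega$ is a self-avoiding path $\delta$ through $Q\setminus\omega$ joining two vertices of the same strand. Let $\bar\delta$ be the arc of that strand between them, oriented like $\delta$. Let $\omega^\delta$ be the system in which $\delta$ replaces $\bar\delta$. The map $(\omega,\delta)\mapsto(\omega^\delta,\bar\delta)$ is an involution, and (3.1) gives
$$\mu(\omega)\,w_{\Lambda\setminus\omega}(\delta)=\mu(\omega^\delta)\,w_{\Lambda\setminus\omega^\delta}(\bar\delta).\tag{4.2}$$

**Lemma 4.2.** *For $q\le r$ and every system $\omega'$,*
$$\sum\mu(\omega)\,w_{\Lambda\setminus\omega}(\delta)\le C(r/q)^2\mu(\omega'),$$
*where the sum is over the pairs with $\omega^\delta=\omega'$ such that the endpoints of $\delta$ are at distance at least $q$.*

*Proof.* By (4.2), it suffices to bound the total weight of such detours of $\omega'$. Cover $Q$ by $C(r/q)^2$ discs $B(y,q/4)$. The detours starting in one of them weigh at most
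$$\operatorname{cap}\big(\omega'\cap B(y,q/4),B(y,q/2)\big)\le C.\qquad∎$$

### 4.2. Isolating a strand

Strands may run very close to one another, whereas a detour must return to the strand from which it starts. We first pull one strand away from the others. Call a system *isolating* if it has a vertex $y\in B(z,4r)$ such that $B(y,20s_1)$ meets only one strand.

**Lemma 4.3.** *For large $\lambda$,*
$$\mu(\text{isolating})\ge\lambda^{-2a-2}\mu(\text{central and regular}).$$

*Proof.* Let $\omega$ be central and regular. Choose a vertex $x$ such that $B(x,r/\lambda)\subset B(z,r)$ avoids $\omega$. Run a walk from $x$ until it hits $\omega$. Let $h(u)$ be the probability of the following event: the walk ends at $u$ without leaving $B(z,4r)$, and all its vertices within distance $20s_1$ of $\omega$ lie in $B(u,s_0/4)$.

We use (R2) three times. First, the walk hits $\omega$ before leaving $B(z,4r)$ with probability at least $c$. Second, once within $20s_1$ of $\omega$, it hits $\omega$ before moving a further distance $s_0/8$, except with probability $C(s_1/s_0)^\eta$. Thus $\sum_uh(u)\ge c$. Third, for $u\in\omega\cap B(z,4r)$,
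$$\sum_{v\in B(u,s_0)}h(v)\le C(s_0\lambda/r)^\eta=C\lambda^{-3}.$$
At most $\lambda$ strands carry $h$. By the Cauchy–Schwarz inequality,
$$\sum_{\substack{u,v\text{ on the same strand}\\|u-v|\ge s_0}}h(u)h(v)\ge c/\lambda.$$

For such a pair, let $W$ consist of the vertices of $B(z,4r)\setminus\omega$ that are farther than $20s_1$ from $\omega$ or lie in $B(u,s_0/4)\cup B(v,s_0/4)$. Then $W\supset B(x,r/2\lambda)$, $H_W(x,u)\ge h(u)$ and $H_W(x,v)\ge h(v)$. Lemma 3.1 gives
$$H_W(u,v)\ge c\,h(u)h(v)/\log\lambda.$$

Every self-avoiding path $\delta$ from $u$ to $v$ through $W$ has a vertex outside the two small discs. This vertex is farther than $20s_1$ from $\omega$, so $\omega^\delta$ is isolating. Since $w_W\le w_{\Lambda\setminus\omega}$, these detours have total weight at least $c/(\lambda\log\lambda)$. Sum over $\omega$ and apply Lemma 4.2 with $q=s_0$. ∎

### 4.3. A short and a long detour

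Let $\mathcal I$ be the set of regular isolating systems.

**Lemma 4.4.** *For large $\lambda$, there is a measure $\nu$ on pairs of systems $(\omega',\omega'')$ with the following properties. Both marginals are at most $\mu$, the total mass is at least $\lambda^{-C}\mu(\mathcal I)$, and on its support*
$$\lambda^{-C}\le t\,(|\omega''|-|\omega'|)\le\pi.$$

*Proof.* We distinguish the two values of $r$ in (4.1).

**High frequencies: $r=\lambda^{4a}$.** Here $t\ge\lambda^{-1-5a}$, so a length difference of $2$ suffices. Some fixed vertex $y$ witnesses the isolating property on a subset $\mathcal I_y\subset\mathcal I$ with $\mu(\mathcal I_y)\ge c\mu(\mathcal I)/r^2$. Let $S$ be the $3\times3$ block centred at $y$.

For $\omega\in\mathcal I_y$, let $u\ne v$ be the first and last vertices in $S$ of the only strand that meets $S$. Delete the vertices strictly between them, and call the result $\omega^-$.

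Any two distinct vertices of $S$ are joined inside $S$ by two self-avoiding paths whose lengths differ by $2$. Indeed, take a shortest path with at most one corner, and push a suitable edge across a unit square. Fix such a choice for each $(u,v)$. It completes $\omega^-$ into two systems $\omega'$ and $\omega''$, each of which determines $\omega^-$.

By (3.1), the completion of $\omega^-$ by a path $\delta$ has $\mu$-mass proportional to $w_{\Lambda\setminus\omega^-}(\delta)$. These weights sum to at most $1$, and each of our two paths weighs at least $4^{-8}$. We may therefore give $(\omega',\omega'')$ the mass $4^{-8}\mu\{\omega\in\mathcal I_y\text{ yielding }\omega^-\}$.

**Low frequencies: $\lambda t\,r^{5/4}=1$.** Fix $\omega\in\mathcal I$ and a witness $y$. By regularity, there is a vertex $x\in B(y,s_1)$ whose distance $\rho$ to $\omega$ lies in $[s_1/\lambda,s_1]$. Let $o$ be a vertex of $\omega$ nearest to $x$, and set $s=\rho/\lambda^2$.

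Use polar coordinates $(p,\vartheta)$ centred at $o$, with $\vartheta\in(-\pi,\pi]$ and $\vartheta=0$ pointing to $x$. A point with $p\le\rho/2$ and $|\vartheta|\le\pi/4$ is at distance at least $p/3$ from $\omega$. For $q\in\{5s,\rho/4\}$, define
$$\begin{aligned}
O_1&=\{s<p<2s\},&V_1&=\{s<p<2q,\ |\vartheta|<\pi/16\},\\
O_2&=\{3s<p<4s,\ |\vartheta|>\pi/8\},&V_2&=\{3s<p<2q,\ \pi/8<\vartheta<\pi/4\},
\end{aligned}$$
$$V_0=\{q<p<2q,\ -\pi/16<\vartheta<\pi/4\},\qquad W_q=(O_1\cup O_2\cup V_0\cup V_1\cup V_2)\setminus\omega.$$
Thus two corridors $V_1,V_2$ lead from the ring $O_1$ and the cut ring $O_2$ to the bridge $V_0$. The sets $O_1\cup V_1$ and $O_2\cup V_2$ are at distance at least $cs$. The whole picture lies in $B(y,20s_1)$, so it meets only one strand.

Let $y_1,y_2$ be vertices nearest to the points $(3s/2,0)$ and $(7s/2,3\pi/16)$. Set
$$h_j(u)=H_{O_j\setminus\omega}(y_j,u),\qquad u\in\omega\cap O_j.$$
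Both $h_1$ and $h_2$ have mass at least $c$, by (R2). For $h_1$, this is because a circuit in $O_1$ meets the strand through $o$. For $h_2$, a path going around $O_2$ from angle $3\pi/16$ to angle $-3\pi/16$ also meets the strand, since it can be closed into a circuit within the empty sector.

Let $u\in\omega\cap O_1$ and $v\in\omega\cap O_2$. Apply (R1) along chains of $C\log\lambda$ discs in the corridors, from $y_1$ and $y_2$ to the middle of $V_0$. Then apply Lemma 3.1 there. For both values of $q$, we obtain
$$H_{W_q}(u,v)\ge\lambda^{-C}h_1(u)h_2(v).\tag{4.3}$$

Every self-avoiding path from $u$ to $v$ through $W_q$ is a detour, and it visits $V_0$. Apply Lemma 3.2 in $B(o,3q)\setminus\omega$, with radius $q/3$. Apart from a family of total $w_{W_q}$-weight at most $C\exp(-\lambda^{1/3})$, these detours satisfy
$$(q/3)^{5/4}/\lambda\le|\delta|\le\lambda(q/3)^{5/4}.\tag{4.4}$$

Now give mass $\mu(\omega)h_1(u)h_2(v)$ to each triple $(\omega,u,v)$. Given the triple, sample detours $\delta'$ and $\delta''$ from $u$ to $v$ with law $w_{W_q}/H_{W_q}(u,v)$, for $q=5s$ and $q=\rho/4$ respectively. The total mass is at least $c\mu(\mathcal I)$. By (4.3), the marginal of $(\omega,\delta')$ is at most $\lambda^C\mu(\omega)w_{W_{5s}}(\delta')$, and similarly for $\delta''$.

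This has two consequences. First, discarding the outcomes that violate (4.4) leaves mass at least $c\mu(\mathcal I)$. Second, by Lemma 4.2 with $q=s_1\lambda^{-3}$, the marginals of $\omega'=\omega^{\delta'}$ and $\omega''=\omega^{\delta''}$ are at most $\lambda^C\mu$.

The two detours replace the same arc, whose length therefore cancels. On the remaining outcomes,
$$c\rho^{5/4}/\lambda\le|\omega''|-|\omega'|=|\delta''|-|\delta'|\le\lambda r^{5/4}=1/t.$$
Since $\rho\ge r\lambda^{-2a-1}$, dividing the measure by $\lambda^C$ gives $\nu$. ∎

*Proof of Proposition 4.1.* Let $\nu',\nu''$ be the marginals of $\nu$. The measure $\mu-(\nu'+\nu'')/2$ is nonnegative, so
$$\big|\mu(e^{it|\omega|})\big|\le1-\int\Big(1-\Big|\cos\frac{t(|\omega''|-|\omega'|)}2\Big|\Big)\,d\nu\le1-\lambda^{-C}\mu(\mathcal I).$$
By Lemma 4.3, $\mu(\mathcal I)\ge\lambda^{-2a-2}\mu(\text{central})-2\mu(\text{not regular})$. ∎

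## 5. From one disc to many

We now prove Proposition 2.1. We may assume that $t>0$ and that $\Theta=tR^{5/4}$ is large in terms of $\alpha_1,\alpha_2$. Set
$$\lambda=\Theta^\kappa,\qquad K=\lambda^{(a'+1)/\eta},$$
and define $r$ by (4.1). Note that $R\ge(2\Theta/\pi)^{4/5}$. We can therefore fix a small absolute constant $\kappa>0$ such that
$$\Theta^{3/4}\le R/r\le\Theta,\qquad K\le\Theta^{1/100}.\tag{5.1}$$
From now on, $c$ and $C$ may depend on $\alpha_1,\alpha_2$.

Let $\mathcal C=\{z\in r\mathbb Z^2:B(z,Kr)\subset U\}$. For $z\in\mathcal C$, let $\omega_z$ be the system formed by the maximal subpaths of $\gamma$ in $Q_z=B(z,10r)$.

### 5.1. Regularity

**Lemma 5.1.** *For $z\in\mathcal C$, we have $\mathbb P(\omega_z\text{ is not regular})\le C\exp(-\lambda^{2/3})$.*

*Proof.* We bound events of the underlying walk that occur at a stopping time at which it is in $B(0,3R/4)$. By (R1), conditioning on the exit edge multiplies their probability by at most $C$. So we may use the unconditioned walk.

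If more than $\lambda$ strands meet $B(z,5r)$, the walk makes more than $\lambda$ passages from outside $Q_z$ to $B(z,5r)$ before leaving $A$. Each time it exits $Q_z$, it has probability at least $c/\log(R/r)$ of making a circuit in $\{2R<|x|<3R\}$ before returning to $B(z,5r)$, by (R2) and (R3). Such a circuit meets $\mathbb Z^2\setminus A$. The probability of this first failure is thus at most $C(1-c/\log\Theta)^{\lambda-1}$.

For the second condition, it suffices to consider $C\lambda^{4a}$ discs of radius $q/2$, with $q\in\{r,s_1\}$ and centres in $(q/2)\mathbb Z^2$. In one of them, place $n\ge c\lambda^2$ disjoint discs $B(x_j,4q/\lambda)$ centred at vertices. We bound the probability that $\gamma$ meets all the discs $B_j=B(x_j,q/\lambda)$.

Realize $\gamma$ by erasing loops backwards. Suppose the walk makes a circuit around $B_j$, inside $B(x_j,4q/\lambda)$, before its first visit to $B_j$. The reversed walk makes this circuit after its last visit to $B_j$. In doing so it hits the current erased path before that path enters $B_j$. Hence $\gamma$ avoids $B_j$.

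By (R2), the first arrival in $B(x_j,2q/\lambda)$ is followed by such a circuit with conditional probability at least $c$. These $n$ trials take place in disjoint time intervals. They all fail with probability at most $(1-c)^n$, and the lemma follows by a union bound. ∎

### 5.2. Decoupling

Fix $\mathcal Z\subset\mathcal C$ whose points are at mutual distance at least $3Kr$. Let $I$ be the set of $z\in\mathcal Z$ such that $\gamma$ meets $Q_z$. Let $\Gamma$ be the set of vertices of $\gamma$ outside these discs.

Let $\mathcal F$ be the σ-field generated by the ordered portions of $\gamma$ outside the discs $Q_z$, $z\in\mathcal Z$, and by the endpoints of the strands between them. Both $T-\sum_{z\in I}|\omega_z|$ and every function ignoring $U$ are $\mathcal F$-measurable. For $z\in I$, let $\mu_z$ be the measure of Section 4 with $\Lambda=B(z,Kr)\setminus\Gamma$.

For $J\subset I$, let $\mathcal M_J$ be the set of loops in $A\setminus\Gamma$ that meet $Q_z$ and leave $B(z,Kr)$ for some $z\in J$. By (3.1) and (3.2), the law of $(\omega_z)_{z\in I}$ given $\mathcal F$ is proportional to
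$$e^{V}\prod_{z\in I}\mu_z(\omega_z),\qquad V=\mathfrak m\Big(\text{loops of }\mathcal M_I\text{ that meet }\bigcup_{z\in I}\omega_z\Big).\tag{5.2}$$

**Lemma 5.2.** *If $n_J(l)$ is the number of $z\in J$ such that the loop $l$ meets $Q_z$, then*
$$\sum_{l\in\mathcal M_J}\mathfrak m(l)\,2^{n_J(l)}\le CK^{-\eta}|J|.$$

*Proof.* Put $S_0=\bigcup_{z\in J}Q_z$ and $S_1=\mathbb Z^2\setminus\bigcup_{z\in J}B(z,Kr)$. For $x,x'\in S_0$, let $P(x,x')$ be the probability that a walk from $x$ reaches $S_1$ and then first returns to $S_0$ at $x'$, staying in $A\setminus\Gamma$ throughout. The loops making exactly $j$ such round trips have measure $\operatorname{tr}(P^j)/j$, and they satisfy $n_J\le j$.

The set $\Gamma$ contains a crossing of each annulus $B(z,Kr)\setminus Q_z$ with $z\in J$. By (R2), the walk reaches $S_1$ with probability at most $\epsilon=CK^{-\eta}$. So the row sums of $P$ are at most $\epsilon$.

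For $x'\in Q_z$, we also have $P(x,x')\le\epsilon g(x')$. Here $g(x')$ is the largest probability of first entering $Q_z$ at $x'$, over starting points at distance between $20r$ and $20r+1$ from $z$. By (R1), $\sum_{x'\in Q_z}g(x')\le C$. Hence $\operatorname{tr}(P^j)\le C\epsilon^j|J|$, and we sum over $j$. ∎

**Lemma 5.3.** *Given $\mathcal F$ and the other systems, the law of $\omega_z$ lies between $\mu_z/2$ and $2\mu_z$. Moreover,*
$$\big|\mathbb E[e^{itT}\mid\mathcal F]\big|\le e^{CK^{-\eta}|I|}\prod_{z\in I}\varphi_z,\qquad\varphi_z=\max\big\{\tfrac12,|\mu_z(e^{it|\omega|})|\big\}.$$

*Proof.* Changing $\omega_z$ changes $V$ by at most $\mathfrak m(\mathcal M_{\{z\}})\le\log2$. This gives the first assertion.

For the second, expand
$$e^V=\sum_{n\ge0}\frac1{n!}\sum_{l_1,\dots,l_n\in\mathcal M_I}\ \prod_{j=1}^n\mathfrak m(l_j)\,\mathbf 1\Big\{l_j\text{ meets }\bigcup_z\omega_z\Big\}.$$
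The indicators depend only on the systems in the discs met by $l_1,\dots,l_n$. Multiply by $\exp(it\sum_z|\omega_z|)$ and integrate against $\bigotimes_z\mu_z$. Every other disc contributes a factor of modulus at most $\varphi_z$. Since $\varphi_z\ge1/2$, the integral has modulus at most
$$\prod_{z\in I}\varphi_z\cdot\exp\Big(\sum_{l\in\mathcal M_I}\mathfrak m(l)2^{n_I(l)}\Big).$$
The normalizing constant in (5.2) is at least $1$, so Lemma 5.2 concludes. ∎

### 5.3. Choice of the discs

*Proof of Proposition 2.1.* We choose $\mathcal Z$ at random, independently of $\gamma$. Mark the points of $r\mathbb Z^2$ independently with probability $K^{-2}$. Let $\mathcal Z$ consist of the marked points of $\mathcal C$ with no other mark within distance $3Kr$. Each point of $\mathcal C$ is retained with the same probability $p\ge cK^{-2}$. We include $\mathcal Z$ in $\mathcal F$.

Let $n_0$ and $n_1$ be the numbers of $z\in\mathcal C$ such that $\gamma$ meets $B(z,r)$ and $Q_z$ respectively. Since $\gamma$ crosses $U$, we have $n_0\ge cR/r$. If $\gamma$ meets $Q_z$, it meets $B(z',r)$ for some $z'\in r\mathbb Z^2$ within $11r$ of $z$. This point belongs to $\mathcal C$, except for at most $CR/r$ values of $z$. Thus
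$$n_1\le Cn_0+CR/r\le Cn_0.$$

Let $Y$ be the number of $z\in I$ such that $\omega_z$ is central. Given $\gamma$, the variables $Y$ and $|I|$ have means $pn_0$ and $pn_1$. They depend on at most $CK^2n_1$ marks. One mark changes them by at most $C$, because retained points are $3Kr$ apart. By the bounded differences inequality, $Y\ge pn_0/2$ and $|I|\le2pn_1$ outside an event of probability $2\exp(-cn_0/K^6)$. By (5.1), there is $c_1>0$ such that
$$\mathbb P\big(|I|\ge\Theta^{1/2},\ Y\ge c_1|I|\big)\ge1-e^{-\sqrt\Theta}.\tag{5.3}$$

Set
$$\Sigma=\sum_{z\in I}\mu_z(\text{central}),\qquad\Sigma'=\sum_{z\in I}\mu_z(\text{not regular}).$$
The first part of Lemma 5.3 gives $\mathbb E[2^Y\mid\mathcal F]\le e^{2\Sigma}$. On the event $\Sigma<c_1|I|/4$, Markov's inequality then yields
$$\mathbb P\big(Y\ge c_1|I|\bigm|\mathcal F\big)\le\exp\big(-(\log2-\tfrac12)c_1|I|\big).$$
The same part of Lemma 5.3, together with Lemma 5.1, gives $\mathbb E\Sigma'\le C\Theta^2\exp(-\lambda^{2/3})$. Combining these two bounds with (5.3), the $\mathcal F$-measurable event
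$$|I|\ge\Theta^{1/2},\qquad\Sigma\ge c_1|I|/4,\qquad\Sigma'\le1$$
has probability at least $1-Ce^{-\sqrt\lambda}$.

On this event, Proposition 4.1 and Lemma 5.3 give
$$\big|\mathbb E[e^{itT}\mid\mathcal F]\big|\le\exp\big(C\lambda^{-a'-1}|I|-\lambda^{-a'}\Sigma+2\Sigma'\big)\le\exp(-\Theta^{1/4}).$$
Since $G$ is $\mathcal F$-measurable and bounded by $1$,
$$\big|\mathbb E[Ge^{itT}]\big|\le\exp(-\Theta^{1/4})+C\exp(-\Theta^{\kappa/2}).$$
This proves the proposition with $c_0=\kappa/2$. ∎

## Appendix A. Random walk estimates

The following facts on simple random walk in $\mathbb Z^2$ are standard; see [9, Chapters 3, 6 and 9]. They hold for radii above an absolute constant.

**(R1) Harnack inequality.** A nonnegative function that is harmonic in $B(y,2q)$ varies by at most a factor $C$ on $B(y,q)$. Along a chain of $n$ overlapping such discs, it varies by at most a factor $C^n$.

**(R2) Circuits and the weak Beurling estimate.** Fix a polygonal line and a tolerance, and dilate both by $q$. The walk follows the line within the tolerance with probability bounded below, uniformly in large $q$ and in the position of the line. In particular, it makes a circuit in an annulus of fixed aspect ratio with probability at least $c$.

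Iterating over dyadic annuli gives $\eta\in(0,1]$ with the following property. Suppose a connected set of vertices crosses the annulus $B(y,q')\setminus B(y,q)$. Then a walk started on either side crosses this annulus without hitting the set with probability at most $C(q/q')^\eta$.

**(R3) Capacity.** For finite sets $V\subset W$, let
$$\operatorname{cap}(V,W)=\sum_{x\in V}\mathbb P_x(\text{the walk leaves }W\text{ before returning to }V).$$
This is one quarter of the effective conductance between $V$ and $\mathbb Z^2\setminus W$. It is therefore increasing in $V$ and decreasing in $W$. For $q'\ge2q$,
$$\frac{c}{\log(q'/q)}\le\operatorname{cap}\big(B(y,q),B(y,q')\big)\le\frac{C}{\log(q'/q)}.$$
A walk started outside $B(y,2q)$ leaves $B(y,q')$ before hitting $B(y,q)$ with probability at least $c/\log(q'/q)$.
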